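# Edge state preparation in a Harper chain in optimal linear time by sampled Lyapunov control

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have shown that quantum Lyapunov control can load a cold atom into an edge state of a Harper chain of length $L=3m+2$, using the amplitude of one shaken lattice as the only control. In this work, we construct a sampled Lyapunov scheme for the same system and prove that it succeeds from every initial state. For long chains it reaches fidelity $1-\varepsilon$ in a time $L\,\mathrm{poly}(1/\varepsilon)$, while the amplitude and the fluence of the field stay below any prescribed bound. The linear dependence on $L$ is optimal even among fields of unlimited strength. The same bound holds for transfer between any two single-particle states. We also prove that the usual state distance and state error schemes need a time of order at least $L^2/\ln L$ in the worst case.

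## I. Introduction

Edge states are a direct signature of band topology, and optical superlattices offer a clean setting in which to study them. An atom loaded into such a lattice generally occupies bulk modes. One would like to collect it into an edge state quickly and with few control fields.

Quantum Lyapunov control designs such fields by making a distance to the target decrease along a simulated trajectory. Zhao, Shi, Qin and Yi [1] applied it to the period-three Harper chain with one global control. They found numerically a fidelity above 0.95 at time $3000/J$ for 62 sites, and high fidelities for random initial states and for up to 95 sites. Related simulations appear in Refs. [2,3]. In particular, Ref. [2] used two boundary controls and observed a roughly linear growth of the control time for one initial site. It also noticed that the state distance scheme hardly moves population out of the opposite edge state. The general convergence theory [4–6] treats a fixed dimension and does not determine how the time grows with $L$.

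Other methods give scaling results under different conditions. Transfer of a localized excitation between the ends of a chain can be done in linear or nearly linear time [7,8]. Arbitrary single-particle operations can be compiled in linear depth, using site-resolved potentials and a switchable dimerization [9]. With one control at the end of a chain, the hardest unitaries take at least quadratic time [10]. We know of no earlier proof that one bounded field can steer every state of such a chain in linear time.

We prove this for the model and the control Hamiltonian of Ref. [1]. The difficulty is that a pulse which collects an extended state has area $\int|f|\,dt$ of order $\sqrt L$, so it acts nonperturbatively on the bulk. We therefore follow only the wave that the edge state emits under the time-reversed pulse. Momentum conservation protects this wave uniformly in $L$, except near finitely many energies. Two auxiliary pulses empty those energies and the opposite edge state.

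Several ingredients are borrowed. Absorption as time-reversed emission is familiar from quantum networks [11]. Lifting degeneracies by a static bias is the idea of implicit Lyapunov control [5]. Removing fast terms by integration by parts is standard [12].

Section II describes the chain and its spectrum. Section III states the main theorem and constructs the field. Section IV gives the lower bounds and treats short chains, and Section V is a summary.

## II. Harper chain in a shaken optical lattice

We set $\hbar=J=1$ and work with a single particle, as in Ref. [1]. The natural Hamiltonian is
$$
(H_0\psi)(n)=-\psi(n+1)-\psi(n-1)+v_n\psi(n),\qquad v_n=V\cos(2\pi n/3+\delta),
$$
with $\psi(0)=\psi(L+1)=0$ and $L=3N-1$, where $N=m+1$. The total Hamiltonian is
$$
H(t)=H_0+f(t)W(t),\qquad W(t)=\cos(\theta\hat n+b\cos\omega t). \tag{1}
$$
Here $\hat n$ is the position operator, and the depth of the control lattice is absorbed in the real field $f$. Put $D=4+2|V|$ and let $J_0$ be the Bessel function. We assume
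$$
V\ne0,\qquad \sin2\delta\neq0,\qquad J_0(b)\ne0,\qquad \omega>2D+1. \tag{2}
$$
The time average of $W(t)$ is $W=J_0(b)\cos\theta\hat n$. Positive constants $C,c$ may depend on the fixed parameters, but never on $L$, on $\varepsilon$ or on the state.

### Spectrum

Every solution of the difference equation at energy $E$ obeys $u(n+3)+u(n-3)=\Delta(E)u(n)$, where
$$
\Delta(E)=-E^3+(3+\tfrac34V^2)E+\tfrac14V^3\cos3\delta
$$
is the trace of the transfer matrix of one cell. The bands are given by $\Delta(E)=2\cos k$ with $k$ real. Both critical values of $\Delta$ lie outside $[-2,2]$. Thus there are three disjoint bands, with edges $B_1<\dots<B_6$, and $|\Delta'|\geq c$ on them.

Let $u_E$ be the solution with $u_E(0)=0$ and $u_E(1)=1$. Since $u_E(3N)=u_E(3)\sin Nk/\sin k$, there are two kinds of eigenstates.

The *bulk states* $u_j$, with energies $E_j$, have $k\in\{\pi/N,\dots,(N-1)\pi/N\}$. We take them real and normalized. Their level spacing is comparable to $(\sin k)/L$, and $\sin k$ is comparable to the square root of the distance to the nearest band edge. An energy interval of length $r$ contains at most $C(L\sqrt r+1)$ levels.

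On each sublattice, $u_j$ is a sinusoid whose square averages to half its squared amplitude. Transfer matrices over any distance have norm at most $C/\sin k$. These two facts give
$$
\max_n|u_j(n)|\le\sqrt{2/N},\qquad |u_j(1)|\ge c\,(\sin k)/\sqrt L . \tag{3}
$$

The two *edge states* correspond to the roots of $u_E(3)=(v_1-E)(v_2-E)-1$, one in each gap. They satisfy $u(n+3)=\mu u(n)$ with $\mu=E-v_1$. The two values of $\mu$ have product $-1$ and sum $\sqrt3V\sin\delta\ne0$. Hence one state $e$, the target, decays exponentially from the left end. The other, $e'$, decays from the right end. Their energies satisfy $|E_e-E'|>2$ and $E_e+E'=-V\cos\delta\neq0$.

**Lemma 1.** There is a band edge $B$ such that neither of $E_e\pm(B-E')$ is a band edge.

*Proof.* Using $(E,V)\to(-E,-V)$, we may assume that $E'$ lies in the upper gap. On the lowest band $\Delta'<0$ and $\Delta''\ge6$, so $4\ge3(B_2-B_1)^2$. Thus $E_e+B-E'<B_1$ for $B=B_1,B_2$.

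Put $S=E_e+E'$. If the lemma fails, then $S-B_1$ and $S-B_2$ are band edges above $E'$, so they equal $B_6$ and $B_5$. The polynomial
$$
\Delta(E)+\Delta(S-E)=-3S(E-S/2)^2+\text{const}
$$
then vanishes at both $B_1<B_2<S/2$. This forces $S=0$, a contradiction. ∎

From now on energies are measured from $E_e$, so that $E_e=0$. The argument of $\Delta$ is shifted accordingly.

### Couplings

Suppose $\sin3\theta\ne0$. Use the limit of $e$ on the half-line to define
$$
G_\phi(E)=\sum_{n\ge1}e(n)\cos(\theta n+\phi)\,u_E(n).
$$
Summing the geometric series shows that $G_\phi$ is a rational function of bounded degree with no poles on the bands.

This function is not identically zero. The half-line operator has only its absolutely continuous bands and the eigenvector $e$ [13]. So $G_\phi\equiv0$ would make $\cos(\theta n+\phi)e(n)$ proportional to $e(n)$. The cosine would then be constant on $n=1,4,7,\dots$, which is impossible when $\sin3\theta\neq0$.

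In the finite chain,
$$
g_j:=\langle u_j|W|e\rangle=J_0(b)\,u_j(1)\,[G_0(E_j)+O(\mathrm e^{-cL})]. \tag{4}
$$
The same statements hold for $g_j'=\langle u_j|W|e'\rangle$, with sites counted from the right and $\phi=-\theta(L+1)$. By (3), $|g_j|,|g_j'|\le C/\sqrt L$.

Momentum conservation is expressed by the polynomial
$$
\Phi(y,y')=y^2+y'^2-2yy'\cos3\theta-4\sin^23\theta .
$$

**Lemma 2.** Let $X,Y$ solve the difference equation at bounded complex energies $z,z'$ in the interior of an integer interval $I$. Then
$$
|\Phi(\Delta(z),\Delta(z'))|\;\Big|\sum_{n\in I}X(n)Y(n)\cos\theta n\Big|\le C\max_I|X|\,\max_I|Y| .
$$

*Proof.* Write $\Delta(z)=2\cos k$ and $\Delta(z')=2\cos k'$. The sequence $X(n)Y(n)\mathrm e^{i\theta n}$ obeys a fourth-order recurrence in steps of three, with characteristic roots $\mathrm e^{i(3\theta\pm k\pm k')}$. Its coefficients are bounded, and their sum is
$$
\prod_{\pm,\pm}\big(1-\mathrm e^{i(3\theta\pm k\pm k')}\big)=\mathrm e^{6i\theta}\,\Phi(\Delta(z),\Delta(z')).
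$$
Summing the recurrence over $I$ shows that this number times the sum of the sequence consists of boundedly many boundary terms. The same holds with $-\theta$. ∎

### Resonant frequencies

Let $\mathcal Z$ be the set of real $\nu$ for which one of the following holds, for some $E_a\in\{0,E'\}$ and $s=\pm1$:

1. $E_a+s\nu$ is a band edge or the energy of an edge state.
2. $\Phi(\Delta(E_a+s\nu),\Delta(E_a+rs\nu))=0$ for some $r\in\{0,1,2\}$.
3. $G_0(s\nu)=0$.

The polynomials in item 2 have degree six, with leading coefficients $1$, $2-2\cos3\theta$ and $65-16\cos3\theta$. Therefore $\mathcal Z$ has at most $z_0$ points, where $z_0$ is an absolute constant.

We call $\theta$ *admissible* if
$$
\sin 3n\theta\ne0\quad(1\le n\le4z_0+2),\qquad \sum_{n\ge1}e(n)^2\cos\theta n\neq0 . \tag{5}
$$
The sum is analytic in $\theta$ and equals one at $\theta=0$. Thus only finitely many $\theta\in[0,2\pi)$ are excluded.

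The values $V=1.5$, $\delta=2\pi/5$, $b=0.2$, $\omega=115$ and $\theta=4.97$ of Ref. [1] satisfy (2) and (5). There $\mu\approx-0.354$, and $e$ is the $(m+1)$-th eigenstate. With the normalization $e(1)=1$, the terms $n\le4$ of the sum give about $0.21$, and the remainder is at most $2\mu^4/(1-\mu^2)<0.04$.

## III. Preparing the edge state by sampled Lyapunov control

Write $a=\langle e|\psi\rangle$, so that the fidelity is $|a|^2$. The state distance and state error schemes of Ref. [1] are
$$
f_A=\Gamma\,\mathrm{Im}\big[\mathrm e^{-i\arg a}\langle e|W(t)|\psi\rangle\big],\qquad f_B=\Gamma\,\mathrm{Im}\langle e|W(t)|\psi\rangle, \tag{6}
$$
with gain $\Gamma>0$. We keep the Lyapunov function $V_A=(1-|a|^2)/2$, but require it to decrease only from one round of pulses to the next. Each round is designed from the simulated state, and the resulting field is applied in open loop.

**Theorem 1.** Assume (2), let $\theta$ be admissible, and fix $F>0$. There are constants $C,\kappa$ with the following property. For every $\varepsilon\in(0,1)$, every $L=3m+2\ge C\varepsilon^{-\kappa}$ and every initial state, there is a piecewise smooth field with
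$$
|f(t)|\le F,\qquad\int_0^Tf(t)^2dt\le F,\qquad T\le C\varepsilon^{-\kappa}L,
$$
for which the evolution under (1) gives $|\langle e|\psi(T)\rangle|^2\ge1-\varepsilon$. The same holds with $e$ replaced by any normalized target state.

In the proof, $\rho\in(0,1]$ is a distance from $\mathcal Z$. The letter $K$ denotes a quantity of the form $C\rho^{-C}$, which may increase from line to line. We write $R(z)=(z-H_0)^{-1}$, and $P(E,r)$ for the spectral projector of $H_0$ on $[E-r,E+r]$.

### Three estimates

The first estimate replaces $W(t)$ by its average.

**Lemma 3.** Suppose that on a time interval $\|f^{(n)}\|_\infty\le(D+1)^nM_\infty$ and $\|f^{(n)}\|_2\le(D+1)^nM_2$ for all $n\ge0$. Then the propagators of (1) and of $H_0+fW$ differ by at most $C(M_\infty+M_2^2)$.

*Proof.* Write $W(t)-W=\sum_{r\ne0}W_r\mathrm e^{-ir\omega t}$, where $\sum\|W_r\|<\infty$. Since $\|\mathrm{ad}\,H_0\|\le D$ and $\omega>2D+1$, the series
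$$
S(t)=\sum_{r\ne0}\sum_{n\ge0}\mathrm e^{-ir\omega t}(-i)^nf^{(n)}(t)\,(r\omega-\mathrm{ad}\,H_0)^{-n-1}W_r
$$
converges. Its supremum is at most $CM_\infty$, and its $L^2$ norm is at most $CM_2$. It solves $i\dot S-[H_0,S]=f(W(t)-W)$.

If $U$ is the propagator of $H_0+fW$, then $(1+S)U$ solves the full equation with residual $f(SW-W(t)S)U$. Duhamel's formula gives the claim. ∎

Below, $U$ denotes the propagator of $H_0+fW$ over a pulse. This Hamiltonian is real and symmetric, so the time-reversed pulse has propagator $U^{\mathsf T}$.

The second estimate concerns real frequencies $\nu_j$ separated by at least $d$. The Montgomery–Vaughan inequality [14] states that the matrix with entries $1/(\nu_j-\nu_l)$ for $j\ne l$ and zero diagonal has norm at most $\pi/d$. Adding $i\gamma$ to the denominators changes these entries by at most $\gamma/(\nu_j-\nu_l)^2$. Hence, for $0<\gamma\le 2d$,
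$$
\big[(\nu_j-\nu_l+i\gamma)^{-1}\big]_{lj}=(i\gamma)^{-1}\mathbb 1+O(1/d) \tag{7}
$$
in operator norm. Expanding the square then gives, for $\gamma\le d$ and any vectors $y_j$,
$$
\int_{-\infty}^0\mathrm e^{2\gamma t}\Big\|\sum_jy_j\mathrm e^{-i\nu_jt}\Big\|^2dt\le\frac C\gamma\sum_j\|y_j\|^2 . \tag{8}
$$
For two $d$-separated families we also have
$$
\big\|\big[(\nu_j-\nu'_l+i\gamma)^{-1}\big]_{lj}\big\|\le C/\gamma . \tag{9}
$$
Indeed, up to a phase, these entries are the inner products of $\mathrm e^{-i\nu_jt+\gamma t/2}$ and $\mathrm e^{-i\nu_l't+\gamma t/2}$ on $t<0$. So (9) follows from (8) and the Cauchy–Schwarz inequality.

The third estimate bounds the Green function.

**Lemma 4.** Let $E$ lie in a band, at distance at least $\rho/2$ from its edges, and let $0<\gamma L\le1/K$. Then $|\langle n|R(E+i\gamma)|n'\rangle|\le K/(\gamma L)$ for all $n,n'$.

*Proof.* The transfer matrices at $E$ are bounded by $K$. By the discrete Gronwall inequality, so are those at $E+i\gamma$ over at most $L$ sites.

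The vector $y=R(E+i\gamma)|n'\rangle$ solves the difference equation with one unit source. Therefore $M=\max|y|$ satisfies $M\le K(|y(l)|+|y(l+1)|+1)$ for every $l$. Square this, average over $l$, and use $\gamma\|y\|^2=|\mathrm{Im}\,y(n')|\le M$. The result is $M^2\le K(M/(\gamma L)+1)$. ∎

### Response of an edge state to a long pulse

Let $|\nu_*|\le D$ and $\mathrm{dist}(\nu_*,\mathcal Z)\ge\rho$. A fixed nonzero polynomial has modulus at least $c\rho^C$ at real points a distance $\rho$ from its real zeros. We can therefore fix $w=1/K\le\rho/4$ such that
$$
|\Phi(\Delta(z),\Delta(E))|\ge1/K\quad\text{if}\quad|z-E_a-s\nu_*|\le w,\quad |E-E_a-rs\nu_*|\le w, \tag{10}
$$
for all $E_a,s,r$ in the definition of $\mathcal Z$. Any levels within $\rho/2$ of $E_a\pm\nu_*$ are bulk levels separated by at least $d=c\rho/L$.

Take $x\le1/K$ and $L\ge x^{-7}$, and put $\gamma=x^2/L$ and $T_x=\gamma^{-1}\ln(1/x)$. On $[-T_x,0]$ consider the pulse
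$$
f=f_0+f_++f_-,\qquad f_+(t)=\overline{f_-(t)}=\mathrm e^{\gamma t}\sum_jA_j\mathrm e^{-i\nu_jt}. \tag{11}
$$
The $\nu_j$ are $d$-separated and lie within $w/8$ of $\nu_*$. The coefficients satisfy $\|A\|_{\ell^2}\le Kx^3/\sqrt L$, and the constant bias satisfies $|f_0|\le C/L$. There are at most $CL$ frequencies, so the Cauchy–Schwarz inequality and (8) give
$$
\sum_j|A_j|\le Kx^3,\qquad \|f_s\|_\infty\le Kx^3,\qquad\|f_s\|_2\le Kx^2\qquad(s=0,\pm). \tag{12}
$$
Each derivative costs at most a factor $D+1$. By Lemma 3, the shaking changes the propagator by $O(Kx^3)$.

The next lemma is the central step. It shows that first-order perturbation theory for an edge state holds uniformly in $L$.

**Lemma 5.** Let $e_a\in\{e,e'\}$ have energy $E_a$, and put $\lambda=f_0\langle e_a|W|e_a\rangle$. Up to an overall phase,
$$
Ue_a=e_a+\sum_j\big[A_jR(E_a+\lambda+\nu_j+i\gamma)+\bar A_jR(E_a+\lambda-\nu_j+i\gamma)\big]We_a+O(Kx^2).
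$$

*Proof.* Write $f_s=\sum_jA_j^s\mathrm e^{-iz_j^st}$, where $z_j^\pm=\pm\nu_j+i\gamma$ and $f_0$ is a single term with $z^0=0$. Put $\mathcal L=i\partial_t+E_a+\lambda-H_0$. We construct an approximate solution of $(\mathcal L-fW)\chi=0$.

*First order.* Define
$$
\chi_0=f_0(E_a-H_0)^{-1}(1-|e_a\rangle\langle e_a|)We_a,
$$
$$
\chi_s(t)=\sum_jA^s_j\mathrm e^{-iz_j^st}R(E_a+\lambda+z_j^s)We_a\qquad(s=\pm).
$$
Then $\|\chi_0\|\le C/L$ and $\mathcal L(e_a+\chi_0+\chi_++\chi_-)=fWe_a$.

For the components of $\chi_s$ on levels within $\rho/2$ of $E_a+s\nu_*$, use (9) and the bound $C/\sqrt L$ on the couplings. For the other components, the denominators exceed $\rho/4$. This gives
$$
\|\chi_s(t)\|\le K\mathrm e^{\gamma t}\Big(\frac{\|A\|}{\gamma\sqrt L}+\sum_j|A_j|\Big)\le Kx\,\mathrm e^{\gamma t}. \tag{13}
$$
The bounds (12) and (13) remain valid if the coefficients are multiplied by numbers of modulus at most one.

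*Resonant second-order terms.* For $s=\pm1$ and $s'\in\{0,\pm1\}$, let $Q_{ss'}=P(E_a+(s+s')\nu_*,w)$. We claim that
$$
\|Q_{ss'}WR(E_a+\lambda+z_j^s)We_a\|\le Kx^{-2}. \tag{14}
$$
If $E_a+s\nu_*$ is outside the bands, the resolvent has norm at most $K$ and the claim follows.

Otherwise let $y$ be a column of the resolvent. Lemma 4 gives $\max|y|\le Kx^{-2}$. Apply Lemma 2 on each side of the source of $y$, and use (3) and (10). Every bulk state in the range of $Q_{ss'}$ then satisfies $|\langle u_l|Wy\rangle|\le Kx^{-2}/\sqrt L$, and there are at most $L$ of them. An edge state contributes at most $C\max|y|$. Thus $\|Q_{ss'}Wy\|\le Kx^{-2}$. Since $\|We_a\|_{\ell^1}\le C$, (14) follows.

By (8) and (14), the $L^2$ norm in time of $Q_{ss'}W\chi_s$ is at most $K\gamma^{-1/2}\|A\|x^{-2}\le K$. Hence
$$
\int|f_{s'}|\,\|Q_{ss'}W\chi_s\|\,dt\le Kx^2. \tag{15}
$$

*Nonresonant second-order terms.* Define
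$$
\chi_{ss'}=\sum_{j,l}A_j^sA_l^{s'}\mathrm e^{-i(z_j^s+z_l^{s'})t}R(E_a+\lambda+z_j^s+z_l^{s'})(1-Q_{ss'})WR(E_a+\lambda+z_j^s)We_a,
$$
so that $\mathcal L\chi_{ss'}=f_{s'}(1-Q_{ss'})W\chi_s$.

The numbers $\eta_j=z_j^s+\lambda-s\nu_*$ and $\eta_l'=z_l^{s'}-s'\nu_*$ have modulus at most $w/4$. On the range of $1-Q_{ss'}$, the resolvent $R_*=R(E_a+(s+s')\nu_*)$ has norm at most $1/w$. There the outer resolvent in $\chi_{ss'}$ equals $\sum_{n\geq0}(-\eta_j-\eta_l')^nR_*^{n+1}$.

After binomial expansion, each double sum factors into a scalar of the type (12) and a vector of the type (13). The terms of order $n$ have total weight at most $2^n(w/4)^nw^{-n-1}=2^{-n}/w$. Therefore
$$
\sup_t\|\chi_{ss'}\|\le Kx^4,\qquad\|\chi_{ss'}\|_{L^2}\le Kx^3. \tag{16}
$$

*Residual.* The vector $\chi=e_a+\chi_0+\chi_++\chi_-+\sum\chi_{ss'}$ satisfies
$$
(\mathcal L-fW)\chi=(\lambda-fW)\chi_0-\sum f_{s'}Q_{ss'}W\chi_s-fW\sum\chi_{ss'},
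$$
where the first-order identity above is understood up to the term $\lambda\chi_0$ displayed here.

The first term has time integral at most $(C/L)(T_x/L+\sqrt{T_x}\,\|f\|_2)\le Kx^4$. The others contribute at most $Kx^2$, by (12), (15) and (16). Finally, $\chi(-T_x)=e_a+O(Kx^2)$ by (13). Duhamel's formula completes the proof. ∎

### Absorption pulse

**Lemma 6.** Suppose that the part of $\psi$ at energies a distance at least $\rho$ from $\mathcal Z$ has norm at least $p$. Let $x\le p/K$ and $L\ge x^{-7}$. Then a pulse of duration $T_x$, amplitude at most $Kx^3$ and fluence at most $Kx^4$ increases $|a|$ by at least $x^2$.

*Proof.* At most $K$ windows of half-width $w/16$, centered at the levels in question, cover all those levels. So one projector $P=P(\nu_*,w/16)$ has $\|P\psi\|\ge p/K$. In this window $|g_j|\ge1/(K\sqrt L)$, by (3) and (4). Set
$$
\xi=\sum_j\xi_ju_j=\mathrm e^{i\arg a}\,\overline{P\psi}/\|P\psi\|,\qquad A_j=i\gamma x\,\xi_j/g_j,\qquad\nu_j=E_j-\lambda,
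$$
with $\arg0=0$. By (5), any $\lambda\in[0,d/2]$ is produced by a bias $|f_0|\le C/L$.

Apply Lemma 5 to $e$. By (7) and (12), the terms containing $A_j$ sum to $x\xi+O(Kx^3)$. The terms containing $\bar A_j$ contribute $O(Kx^3)$ on levels farther than $\rho/2$ from $-\nu_*$. On the remaining levels, their squared norm is at most
$$
\frac CL\sum_l|h(2\lambda-E_l)|^2,\qquad h(y)=\sum_j\frac{\bar A_j}{y-E_j+i\gamma}.
$$
These $E_l$ are $d$-separated. By Plancherel's theorem and (8), the average of this expression over $2\lambda\in[0,d]$ is at most
$$
\frac{C}{Ld}\int_{\mathbb R}|h|^2dy\le K\|A\|^2/\gamma\le Kx^4 .
$$
Choose $\lambda$ to minimize the expression. Then $Ue=e+x\xi+O(Kx^2)$, up to a phase.

We apply the reversed pulse to $\psi$ and obtain
$$
|\langle e|U^{\mathsf T}\psi\rangle|=|(Ue)^{\mathsf T}\psi|\ge|a|+x\|P\psi\|-Kx^2 .
$$
The shaking error is absorbed in the last term. For $x\le p/K$, the gain is at least $x^2$. ∎

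Explicitly, the field applied on $[0,T_x]$ is
$$
f(t)=f_0+\frac{2\gamma x\,\mathrm e^{-\gamma t}}{\|P\psi\|}\,\mathrm{Im}\Big[\mathrm e^{-i\arg a}\sum_{j\in\text{window}}\frac{\langle u_j|\psi\rangle}{g_j}\mathrm e^{-i(E_j-\lambda)t}\Big].
$$
This is the field $f_A$ evaluated on the free evolution, with a spectral filter, a decaying envelope and a small bias.

### Bragg pulse

Population near $\mathcal Z$, for instance at a band edge where the group velocity vanishes, must first be moved in momentum.

**Lemma 7.** Fix $E_b$ and real $k$ with $\Delta(E_b)=2\cos k$ and $k+3\theta\notin\pi\mathbb Z$. There is an energy $E_c$ with $\Delta(E_c)=2\cos(k+3\theta)$ and the following property. If $\|P(E_b,\tau^{-36})\psi\|\ge p$, $\tau\ge C/p^2$ and $L\ge\tau^{36}$, then a pulse of duration $\tau$ and amplitude at most $2/\tau$ produces a state $\psi'$ with
$$
\|P(E_c,1/\tau)\psi'\|\ge cp^2,\qquad|\langle e|\psi'\rangle|\ge|a|-C\tau^{-1/5}.
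$$
The constants may depend on $E_b$ and $k$.

*Proof.* *A test vector.* Let $\varphi$ be the normalized projection $P(E_b,\tau^{-36})\psi$. The level count and (3) give $\max|\varphi|\le C\tau^{-9}$. Extend $\varphi$ by zero to the infinite periodic lattice, whose Hamiltonian we call $H_\infty$. Then $\|(H_\infty-E_b)\varphi\|\le C\tau^{-9}$.

Let $\Pi$ project on the Bloch states in the band of $E_b$ with cell momentum within $\tau^{-4}$ of $\pm k$. All other Bloch energies differ from $E_b$ by at least $c\tau^{-8}$. Thus $\|\varphi-\Pi\varphi\|\le C/\tau$.

Multiplication by $\mathrm e^{i\theta n}$ maps the three-dimensional Bloch fiber at $k$ unitarily onto the fiber at $k+3\theta$. Some band therefore has a matrix element of modulus at least $1/\sqrt3$ with the state $(E_b,k)$. Let $E_c$ be its energy at $k+3\theta$. The modulus stays above $1/2$ nearby, and complex conjugation gives the same bound between $-k$ and $-k-3\theta$.

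The operator $W$ sends momenta near $\pm(k+3\theta)$ to momenta near $\pm k$ and $\pm(k+6\theta)$. These last two pairs are disjoint modulo $2\pi$. Dividing by the matrix element, we obtain a vector $\zeta$ with
$$
\|\zeta\|\le C,\qquad\Pi W\zeta=\Pi\varphi .
$$
It lies in the band of $E_c$, with momenta within $\tau^{-4}$ of $\pm(k+3\theta)$. If $k\in\pi\mathbb Z$, we use only the plus sign.

Thus $W\zeta=\Pi\varphi+\sum_i\varphi_i$, with at most twelve further pieces. Each $\varphi_i$ lies in one band and one momentum arc, centered at a fixed energy different from $E_b$.

The vectors $\zeta$, $\Pi\varphi$ and $\varphi_i$ have momentum support of measure $O(\tau^{-4})$, so their entries are $O(\tau^{-2})$. Restricted to the chain, each therefore solves the eigenvalue equation of $H_0$ at its central energy with error $O(\tau^{-2})$. Put $\Omega=E_c-E_b$ and
$$
\mathcal A=\frac1\tau\int_0^\tau \mathrm e^{i\Omega t}\mathrm e^{iH_0t}W\mathrm e^{-iH_0t}dt .
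$$
The pieces $\varphi_i$ average out, and $\mathcal A\zeta=\varphi+O(1/\tau)$.

*Transfer.* Take $f=(2\sigma/\tau)\cos(\Omega t+\alpha)$ with $\sigma\le1$. The Dyson series gives
$$
\mathrm e^{iH_0\tau}U\psi=\psi-i\sigma(\mathrm e^{i\alpha}\mathcal A+\mathrm e^{-i\alpha}\mathcal A^\dagger)\psi+O(\sigma^2).
$$
Pair this with $\zeta$, multiply by $\mathrm e^{i\alpha}$, and average over $\alpha\in\{0,\pm2\pi/3\}$. For one of these phases,
$$
|\langle\zeta|\mathrm e^{iH_0\tau}U\psi\rangle|\ge\sigma(p-C/\tau)-C\sigma^2 .
$$
Take $\sigma$ to be a small multiple of $p$. The part of $\zeta$ outside the range of $P(E_c,1/\tau)$ has norm $O(1/\tau)$, so the first claim follows.

*Loss from the target.* Put $W_{ee}=\langle e|W|e\rangle$, $y=(W-W_{ee})e$ and $\Lambda(t)=W_{ee}\int_0^tf$. Define
$$
\chi_1(t)=-i\int_0^t\mathrm e^{-iH_0(t-s)}f(s)\,\mathrm e^{-i\Lambda(s)}y\,ds .
$$
The vector $\mathrm e^{-i\Lambda}e+\chi_1$ solves the Schrödinger equation with residual $-fW\chi_1$.

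Let $r=\tau^{-4/5}$. By the level count and $|g_j|\le C/\sqrt L$, the part of $y$ at energies within $r$ of $\pm\Omega$ has norm at most $Cr^{1/4}$. Its overlap with $e'$ is exponentially small. At all other energies, integration by parts gives a factor $C/(\tau r)$, because $\Lambda$ has total variation at most 2.

Thus $\|\chi_1\|\le C\tau^{-1/5}$. Since $\int|f|\le2$, the vector $Ue$ equals $e$ up to a phase and an error $O(\tau^{-1/5})$. Unitarity gives the second claim. The shaking adds only $O(1/\tau)$ to both estimates. ∎

### Release pulse

The last pulse moves population from $e'$ into the bulk while leaving $e$ almost unchanged.

**Lemma 8.** For $x\le c$ and $L\ge x^{-7}$, there are a level $E_j$ with $\mathrm{dist}(E_j,\mathcal Z)\ge c$ and a pulse of the form (11), with $\rho$ constant, such that
$$
\|(1-|e\rangle\langle e|)Ue\|\le Cx^2,\qquad|\langle u_j|U|e'\rangle|\ge cx .
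$$

*Proof.* Let $B$ be the band edge of Lemma 1. Any bulk levels near $\pm(B-E')$ are separated by at least $c_0/L$, for some $c_0>0$. Fix a compact interval $I$ in the interior of the band, close enough to $B$ that its level spacings are below $c_0/(10L)$. Choose it so that $I$ and $I-E'$ avoid $\mathcal Z$. Its spacings are at least $c_1/L$, for some $c_1>0$.

The coupling function of $e'$ does not vanish identically on $I$ for any $\phi$. By compactness in $\phi$ and uniform continuity in $E$, there is a subinterval of length at least $c$ on which $|g_j'|\ge c/\sqrt L$.

Take three consecutive levels in this subinterval, and surround each frequency $E_j-E'$ by an open interval of radius $c_1/(2L)$. These three intervals are disjoint and lie within a span shorter than $c_0/L$. Together they contain at most one point of the spectrum and at most one point of its negative. Hence one frequency $\nu=E_j-E'$ has both $\nu$ and $-\nu$ at distance at least $c_1/(2L)$ from the spectrum.

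Use this single frequency, with $A=x^3/\sqrt L$ and $f_0=0$. Summing inverse squares over the separated levels gives $\|R(\pm\nu+i\gamma)We\|^2\le CL$. So the first-order term of Lemma 5 for $e$ is $O(x^3)$. For $e'$, the first-order term has a component along $u_j$ of modulus $A|g_j'|/\gamma+O(x^3)\ge cx$. ∎

### Proof of Theorem 1

Suppose $1-|a|^2>\varepsilon$. We construct one round that increases $|a|$ by at least $c\varepsilon^C$. Put $x=c_2\varepsilon$, with $c_2$ small, and $p=x^3$.

*Case 1: the bulk part of $\psi$ has norm less than $p$.* Then $a'=\langle e'|\psi\rangle$ satisfies $|a'|^2\ge\varepsilon/2$. Let $U$ be the release pulse. Waiting for a time $\pi/|E'|$ reverses the sign of $a'$ and preserves $a$. We can therefore arrange that
$$
|a\langle e|U|e\rangle+a'\langle e|U|e'\rangle|\ge|a|\,|\langle e|U|e\rangle|\ge|a|-Cx^4 .
$$
Including the bulk part and the shaking, $|a|$ falls by at most $Cx^3$. The amplitude on $u_j$ becomes at least $cx\sqrt\varepsilon-Cx^2\ge c'x\sqrt\varepsilon$. Lemma 6, with $\rho$ constant, now gains $cx^2\varepsilon$. For small $c_2$ this exceeds twice the loss.

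*Case 2: the bulk part has norm at least $p$.* Put $n_0=2z_0+1$ and, with $C_1$ large, define
$$
\tau_{n_0}=(C_1/p)^{C_1},\qquad\tau_n=\tau_{n+1}^{36},\qquad\rho=\tau_1^{-36}.
$$
If the part of $\psi$ at distance at least $\rho$ from $\mathcal Z$ has norm at least $p/2$, Lemma 6 gives the required gain.

Otherwise $\|P(E^{(0)},\rho)\psi\|\ge cp$ for some $E^{(0)}\in\mathcal Z$ lying in a band. Write $\Delta(E^{(0)})=2\cos k$. We can choose the sign of $k$ so that $k+3n\theta\notin\pi\mathbb Z$ for $1\le n\le n_0$. Indeed, failure for both signs would give $3(n+n')\theta\in\pi\mathbb Z$, contrary to (5).

Apply Lemma 7 successively with $\tau_1,\tau_2,\dots$. After $n$ pulses, the state has a component of norm at least $(cp)^{2^n}$ within $1/\tau_n$ of an energy $E^{(n)}$, where $\Delta(E^{(n)})=2\cos(k+3n\theta)$. By (5), these cosines take at least $z_0+1$ distinct values for $1\leq n\le n_0$. Hence some $E^{(n)}$ lies outside $\mathcal Z$, and we stop there.

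All energies that can occur in this way belong to a finite set independent of $L$ and $\varepsilon$. So the constants are uniform, and $\mathrm{dist}(E^{(n)},\mathcal Z)\ge c$. Lemma 6, with a constant distance in place of $\rho$, gains at least $c(cp)^{2^{n_0+1}}$. The Bragg pulses lose at most $C\tau_{n_0}^{-1/5}$ in total. For large $C_1$ this is less than half of the gain.

*Iteration.* In every case the round lasts at most $C\varepsilon^{-C}L$ and requires only $L\ge C\varepsilon^{-C}$. Since $|a|\le1$, the fidelity reaches $1-\varepsilon$ after at most $C\varepsilon^{-C}$ rounds.

The absorption, Bragg and release pulses have fluences at most $Kx^4$, $4/\tau$ and $Cx^4$, each with its own parameter. Adjust the constants above so that every amplitude is below $F$ and the fluence of each round is below $F$ times its net gain. The net gains sum to at most one, so the total fluence is at most $F$.

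*Other targets.* For a target $\varphi$, first design a field that takes $\bar\varphi$ to $e$. Pad it with $f=0$ to a whole number of shaking periods. Because $W(t)$ is even and periodic, the reversed field has the transposed propagator and takes $e$ to $\varphi$ with the same fidelity. Apply it after the similarly padded field that takes the initial state to $e$. The total infidelity is at most $4\varepsilon$, and rescaling $\varepsilon$ and $F$ completes the proof. ∎

## IV. Discussions

We now compare Theorem 1 with arbitrary fields and with the schemes (6). We then consider short chains and the scope of the result.

**Theorem 2.** Fix $\varepsilon\in(0,1)$. Start from $e'$ and suppose that the fidelity with $e$ is at least $1-\varepsilon$ at time $T$.

(a) For any real field, $T\ge\frac12(1-\varepsilon)L-C\sqrt L$.

(b) If $|f(t)|\le\Gamma|\langle e|W(t)|\psi(t)\rangle|$ with $\Gamma\ge1$ fixed, then $T\ge cL^2/\ln L$ for all large $L$. This covers both schemes (6) at any fixed gain.

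*Proof.* (a) The control commutes with $\hat n$, so $|d\langle\hat n\rangle/dt|\le2$. Initially $\langle\hat n\rangle\ge L-C$. At the end, $\langle\hat n\rangle\le(C+\sqrt{\varepsilon L})^2$.

(b) We use a light-cone estimate of Lieb–Robinson type [15]. Let $\mathcal U(t,s)$ be the propagator of (1), and fix $\beta>0$ below the decay rate of the edge states. The anti-Hermitian part of $\mathrm e^{-\beta\hat n}H(t)\mathrm e^{\beta\hat n}$ has norm at most $v=2\sinh\beta$. Hence, for $0\le t-s\le t_0:=\beta L/(2v)$,
$$
|\langle e|W(t)\,\mathcal U(t,s)W(s)|e'\rangle|\le\eta:=C\mathrm e^{-\beta L/2}.
$$
Also $|\langle e|W(t)|e'\rangle|\le\eta$. Duhamel's formula reads
$$
\psi(t)=\mathrm e^{-iE't}e'-i\int_0^t\mathcal U(t,s)f(s)W(s)\,\mathrm e^{-iE's}e'\,ds .
$$
Let $M(t)=\sup_{0\le s\le t}|f(s)|$, with $M=0$ at negative times. Splitting the integral at $s=t-t_0$ gives
$$
M(t)\le\Gamma\,[\eta+\eta t_0M(t)+tM(t-t_0)] .
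$$
For large $L$ we have $\Gamma\eta t_0\le1/2$. Induction then gives $M(nt_0)\le\eta(4\Gamma L^2)^n$ as long as $nt_0\le L^2$.

Choose $n=\lfloor\beta L/(4\ln(4\Gamma L^2))\rfloor$. Then $M(nt_0)\le C\mathrm e^{-\beta L/4}$. Since $|a(t)|\le\int_0^t|f|$, the fidelity is exponentially small up to the time $nt_0\ge cL^2/\ln L$. ∎

At fixed fidelity, the optimal worst-case preparation time is therefore $\Theta(L)$. The sampled scheme improves on the worst case of (6) by a factor of order at least $L/\ln L$. Part (b) does not cover the amplitude-modulated variant of Ref. [1], which uses only the sign of the feedback.

The restriction to long chains can be removed if $\theta/\pi$ is also irrational. Regard the shaking phase as a state variable on a circle. The drift then preserves volume on the compact manifold $S^1\times\mathbb{CP}^{L-1}$, so it is Poisson stable. By Bonnard's theorem [16], an analytic control-affine system with such a drift is controllable with $|f|\le F$ whenever the Lie rank condition holds.

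To check this condition, let $\mathfrak g(t)$ consist of the values at time $t$ of the Lie ideal generated by the control. This ideal is closed under $X\mapsto\dot X+i[H_0,X]$. By analyticity, $\mathrm e^{iH_0t}\mathfrak g(t)\mathrm e^{-iH_0t}$ is independent of $t$. When $\cos\omega t=0$, the algebra $\mathfrak g(t)$ contains $iY$ and $i[Y,[H_0,Y]]$, with $Y=\cos\theta\hat n$. The differences
$$
|Y_{n+1}-Y_n|=2\,|\sin(\theta/2)\sin((n+\tfrac12)\theta)|
$$
are nonzero and distinct. As in Ref. [17], repeated commutators with $iY$ isolate every bond, and the bonds generate $\mathfrak{su}(L)$.

Every state can thus be steered exactly to $e$. A finite net of initial states gives a uniform time for fidelity $1-\varepsilon$ at each fixed $L$. Together with Theorem 1, this gives $T\le C_\varepsilon L$ with $|f|\le F$ for every $L=3m+2$. We do not claim the fluence bound or the polynomial dependence on $\varepsilon$ for the short chains.

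We have not evaluated the constants $C$ and $\kappa$, and the proof makes them large. The theorems determine the scaling with length, but they do not show a shorter time than Ref. [1] at $L=62$. As in that work, the initial state must be known when the field is designed. Disorder, interactions and the optimal dependence on $\varepsilon$ are not treated.

## V. Summary

We have studied a Harper chain of length $3m+2$ controlled by the amplitude of one shaken lattice. A sampled Lyapunov scheme built from absorption, Bragg and release pulses prepares the edge state from every initial state. For long chains it takes a time linear in the length, with arbitrarily small amplitude and fluence. Time reversal extends this to any pair of single-particle states. No field achieves a better order in $L$, while the state distance and state error schemes need nearly quadratic time or more in the worst case.
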